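# Optimal Redundancy of Variable-to-Variable Length Codes for Rényi Divergences of Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variable-to-variable length (VV) code cuts a memoryless source into phrases and gives each phrase a binary codeword. In 1972, Khodak showed that the redundancy per source symbol can decay as $\bar L^{-5/3}$, where $\bar L$ is the mean phrase length. We show that the best possible exponent is $3$. Every memoryless source has codes with arbitrarily large $\bar L$, average redundancy $O(\bar L^{-3})$, and maximal redundancy $O(\bar L^{-2})$. For almost every source, neither exponent can be improved. For almost every source on at least three letters, we also find the constants. Under the constraint $\bar L\le\Delta$, the least redundancy of Rényi order $\alpha\in(0,\infty)$ is asymptotic to $\alpha\ln 2/(24\Delta^3)$, and the least maximal redundancy is asymptotic to $1/(2\Delta^2)$. The constructions combine a greedy filling step, like one used in random variable simulation, with Kac's recurrence formula.

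## I. Introduction

How close to the entropy can a lossless code come if it reads a variable number of source symbols and writes a variable number of bits? The usual size parameter of such a code is its mean phrase length $\bar L$, also called the average delay. When one side has fixed length, as in Huffman coding of blocks or Tunstall coding, the redundancy per symbol is in general of order $1/\bar L$ [3]. Khodak [1] discovered that VV codes do better. To our knowledge, the optimal rate has been unknown since then. For an alphabet of size $m$, the closest results are the following.

1. *Achievability:* Khodak obtained average redundancy $O(\bar L^{-5/3})$ along a sequence of codes with $\bar L\to\infty$. Bugeaud, Drmota, and Szpankowski [2] gave an explicit construction and the bound $O(\bar L^{-4/3})$ for the maximal redundancy. For almost every source, they also stated achievability exponents that grow with $m$; see Remark 2.
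2. *Converse:* For almost every source, [2] gives the lower bounds $\bar L^{-2m-1-\epsilon}$ and $\bar L^{-m-1-\epsilon}$ for the average and maximal redundancies, respectively.

In treating all orders, we follow the work of Yu and Tan [4] on simulating one memoryless source by another under Rényi divergences. Their strongest guarantee is two-sided: the ratio of simulated to target probability is close to one for every outcome. They achieve it by filling target masses greedily, so that the discrepancy is at most one source atom.

A similar requirement arises in VV coding, where the phrase distribution must imitate a dyadic distribution. If every ratio is $1+O(b)$ and the dyadic masses sum to exactly one, then every divergence of finite order is $O(b^2)$. We enforce the normalization by greedy filling, with subtrees of the parsing tree as atoms. Kac's formula [5] then shows that accuracy $b$ requires a delay of only $O(1/b)$.

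Two further ideas come from [1], [2]: ending phrases where the self-information is nearly an integer, and balancing errors of both signs against Kraft's inequality. The use of metric Diophantine approximation for converses is taken from [2].

### A. Main Contributions

1. For every memoryless source, we raise the achievable exponents from $5/3$ and $4/3$ to $3$ and $2$. The bound on the average redundancy extends to Markov sources.
2. For almost every memoryless source on any finite alphabet, we prove that these exponents are optimal.
3. For almost every source with $m\ge3$, we determine the exact asymptotics for all Rényi orders in $(0,\infty]$. The constants depend on neither the source nor the alphabet.

### B. Paper Outline

The remainder of this section sets up the problem and two basic mappings. Section II states the main results. Sections III and IV specialize them to the two classical redundancies, and Section V concludes. The theorems are proved in the appendices.

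### C. Notation and Redundancy Measures

Logarithms are to base $2$, and $\|t\|$ is the distance from $t$ to the nearest integer. The source $X_1,X_2,\dots$ is i.i.d. with a fully supported law $P$ on an alphabet $\mathcal X$ of size $m\ge2$. We also write $P(w)$ for the probability of a word $w$. Put
$$p:=\max_xP(x),\qquad \imath(w):=-\log P(w),\qquad S_n:=\imath(X^n),\qquad a:=(\imath(x))_{x\in\mathcal X}.$$
The *rounded length* and *rounding error* of $w$ are
$$\ell_0(w):=\lfloor \imath(w)+\tfrac12\rfloor,\qquad z(w):=\ell_0(w)-\imath(w).$$

A *code* consists of a finite dictionary of nonempty words, containing exactly one prefix of each infinite sequence, and integer lengths $\ell(w)$ with Kraft sum $K:=\sum_w2^{-\ell(w)}\le1$. Let $W$ be the first phrase, and put
$$\bar L:=\mathbb E|W|,\qquad Z:=\ell(W)-\imath(W).$$
The Rényi divergence of the law of $W$ from the measure $2^{-\ell}$ is
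$$D_\alpha:=\frac1{\alpha-1}\log\mathbb E\,2^{(\alpha-1)Z},\qquad D_1:=\mathbb EZ,\qquad D_\infty:=\max Z .$$
It is nonnegative and nondecreasing in $\alpha\in(0,\infty]$. The *redundancy of order* $\alpha$ is $r_\alpha:=D_\alpha/\bar L$. Thus $r_1$ and $r_\infty$ are the average and maximal redundancies.

We call $P$ *generic* if, for every $\omega>m$ and $\theta>1/m$, there is $c>0$ such that
$$\|k\cdot a\|\ge c|k|_\infty^{-\omega}\quad(0\ne k\in\mathbb Z^m),\tag{1}$$
$$\max_x\|h\,\imath(x)\|\ge ch^{-\theta}\quad(h=1,2,\dots).\tag{2}$$

Lebesgue-almost every $P$ is generic. Indeed, let $f$ be a real analytic map from a connected open set to $\mathbb R^m$, with $1,f_1,\dots,f_m$ linearly independent over $\mathbb R$. Kleinbock and Margulis [6] proved that $f(t)$ then satisfies (1) for almost every $t$. This applies to $P\mapsto a$ on the open simplex. Khintchine's transference principle [7, Ch. V] derives (2) from (1).

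### D. Problem Formulation and Result Summary

We seek the behavior, as $\Delta\to\infty$, of
$$r_\alpha^*(\Delta):=\inf\{r_\alpha:\ \text{codes with }\bar L\le\Delta\}.$$

**Table I. Summary of results.**

| Sources | Quantity | $0<\alpha<\infty$ | $\alpha=\infty$ |
|---|---|---|---|
| All | $r_\alpha$, along codes with $\bar L\to\infty$ | $O(\bar L^{-3})$ | $O(\bar L^{-2})$ |
| Generic, $m\ge2$ | $r_\alpha^*(\Delta)$ | $\Delta^{-3+o(1)}$ | $\Delta^{-2+o(1)}$ |
| Generic, $m\ge3$ | $r_\alpha^*(\Delta)$ | $\sim\dfrac{\alpha\ln2}{24\Delta^3}$ | $\sim\dfrac1{2\Delta^2}$ |

### E. Mappings

A *cut below a word* $v$ is a possibly infinite prefix-free set $\mathcal C$ of words having $v$ as a prefix, such that
$$\sum_{w\in\mathcal C}P(w)=P(v),\qquad L(\mathcal C):=\sum_{w\in\mathcal C}P(w)|w|<\infty .$$
A *cut* is a cut below the empty word that consists of nonempty words. Words in cuts always carry their rounded lengths, so
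$$K(\mathcal C):=\sum_{w\in\mathcal C}2^{-\ell_0(w)}=\sum_{w\in\mathcal C}P(w)2^{-z(w)}\le2P(v).$$

A *mixture* is a finite family of cuts below the same word, with probability weights. Its $K$ and $L$ are the weighted averages. Any mixture can be replaced by a mixture of two of its members with the same $K$ and no larger $L$: take a basic optimal solution of the linear program in the weights.

**Mapping 1 (Window).** For an interval $J\subset(-\frac12,\frac12)$, let
$$\tau_J:=\min\{n\ge1:z(X^n)\in J\}.$$
If $\mathbb E\tau_J<\infty$, the possible values of $X^{\tau_J}$ form a cut $\mathcal C_J$.

**Mapping 2 (Exchange).** Let $\mathcal C_0,\mathcal C_1$ be cuts below the same word. Call the prefix-minimal elements of $\mathcal C_0\cup\mathcal C_1$ *pivots*. For a pivot $v$, the words of $\mathcal C_i$ with prefix $v$ form a cut $\mathcal C_i^v$ below $v$. At least one of these two cuts is $\{v\}$. Choosing either one at each pivot gives a new cut. We use two properties.

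1. *Greedy filling.* Suppose $K(\mathcal C_0)<1<K(\mathcal C_1)$. Switch the pivots from $\mathcal C_0$ to $\mathcal C_1$ one at a time, and stop just before the Kraft sum first reaches or exceeds $1$. The resulting cut satisfies
$$1-2\max_vP(v)\le K<1.$$
This is the analogue of the second mapping of [4].

2. *Fractional filling.* Give $\mathcal C_1^v$ weight $\theta_v$ and $\mathcal C_0^v$ weight $1-\theta_v$. Any mixture of $\mathcal C_0,\mathcal C_1$ can be replaced by a choice $(\theta_v)$ with the same $K$, no larger $L$, and at most one $\theta_v\notin\{0,1\}$.

For the second property, note that $K$ and $L$ are continuous affine functions of $(\theta_v)$ in the product topology. Minimize $L$ at fixed $K$, and take an extreme point of the compact set of minimizers. Two fractional coordinates could be perturbed in both directions with $K$ fixed. Minimality would keep $L$ fixed too, contradicting extremality. This argument is standard in constrained Markov decision problems [8].

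## II. Rényi Redundancy of VV Codes

### A. Achievability for Every Source

The first result gives a two-sided approximation with exact normalization.

**Theorem 1 (Two-Sided Approximation).** *Let $\gamma:=2(1-\sqrt p)^{-2}$. For every $b\in(0,\frac12)$ there is a cut $\mathcal C$ with*
$$|z(w)|\le b\ \ (w\in\mathcal C),\qquad K(\mathcal C)=1,\qquad L(\mathcal C)\le\gamma/b .$$
*This also holds for countable alphabets.*

**Theorem 2 (Achievability).** *For every $P$ and every $\Delta>8\gamma$, there is a code with $\bar L\le\Delta$ and*
$$D_\alpha\le C_\alpha\Delta^{-2}\quad(0<\alpha<\infty),\qquad D_\infty\le C_\infty\Delta^{-1}.$$
*The constants depend only on $\alpha$ and $p$.*

**Remark 1.** No arithmetic assumption on $P$ is needed. The walk $S_n$ modulo one may take very long to equidistribute, but it starts at zero and only has to *return* near zero. Kac's formula bounds the return time regardless of the mixing rate.

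The proofs are in Appendices B and C. Averaging Mapping 1 over windows containing zero gives a randomized parser with Kraft sum exactly one. Mapping 2 confines the randomization to a single word. We continue parsing below that word with a narrower window and repeat, which pushes the randomization to infinite depth.

### B. Optimal Exponents and Constants

**Theorem 3 (Exponents).** *If $P$ is generic, then*
$$r^*_\alpha(\Delta)=\Delta^{-3+o(1)}\quad(0<\alpha<\infty),\qquad r^*_\infty(\Delta)=\Delta^{-2+o(1)}.$$

**Theorem 4 (Exact Asymptotics).** *If $P$ is generic and $m\ge3$, then*
$$\lim_{\Delta\to\infty}\Delta^3r^*_\alpha(\Delta)=\frac{\alpha\ln2}{24}\quad(0<\alpha<\infty),\qquad\lim_{\Delta\to\infty}\Delta^2r^*_\infty(\Delta)=\frac12 .$$

**Remark 2.** The almost-everywhere achievability exponents stated in [2] are $(m+4)/3-\epsilon$ for $r_1$ and $(m+3)/3-\epsilon$ for $r_\infty$. They are incompatible with Theorem 3 when $m\ge6$ and $m\ge4$, respectively. Our converse is proved in full and uses no result of [2]. The obstruction is that a parser can choose only among prefixes of the one sequence it sees, however many types the alphabet provides.

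The proofs are in Appendices D and E. The constants arise because, on the scale $1/\Delta$, the error of any code with $\bar L\le\Delta$ has density asymptotically at most $\Delta$. The best such law is uniform on $[-\frac1{2\Delta},\frac1{2\Delta}]$.

## III. Special Case 1: Average Redundancy

Taking $\alpha=1$ resolves Khodak's problem in its original form.

**Corollary 1.** *Every memoryless source has codes with $\bar L\to\infty$ and $r_1=O(\bar L^{-3})$. For almost every source, no larger exponent is achievable. For almost every source with $m\ge3$, the least value of $\liminf\bar L^3r_1$ over sequences of codes with $\bar L\to\infty$ is $(\ln2)/24$.*

*Proof.* Take the code of Theorem 2 and group $\lceil(\Delta/\bar L)^{1/2}\rceil$ consecutive phrases into one. Every $r_\alpha$ is unchanged, and the new mean length $L'$ satisfies
$$\sqrt\Delta\le(\Delta\bar L)^{1/2}\le L'\le2(\Delta\bar L)^{1/2}.$$
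Since $\bar L\le\Delta$, for finite $\alpha$ we have
$$r_\alpha\le\frac{C_\alpha}{\Delta^2\bar L}\le\frac{8C_\alpha}{L'^3},\qquad r_\infty\le\frac{C_\infty}{\Delta\bar L}\le\frac{4C_\infty}{L'^2}.\tag{3}$$
The other statements follow from Theorems 3 and 4. ∎

**Corollary 2.** *Consider an irreducible finite Markov chain with positive entropy rate. For all large $\Delta$, each state $s$ has a code for the chain started at $s$ with $\bar L\le\Delta$ and $D_1\le C\Delta^{-2}$. Selecting the code by the last symbol of the preceding phrase gives average redundancy at most $C\bar L^{-3}$, where $\bar L$ is now the long-run mean phrase length.*

*Proof.* The excursions from $s$ are i.i.d. letters of a countable alphabet, each of probability less than one. Apply Theorem 1 to them. By Wald's identity, measuring length in source symbols multiplies $L$ by the mean return time to $s$. We may therefore take $b=O(1/\Delta)$.

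Truncate in the tree of admissible paths as in Lemma 2, with $\delta=\Delta^{-2}$. Lemma 1 gives $D_1=O(\Delta^{-2})$. The long-run redundancy is then at most $C\Delta^{-2}/\bar L\le C\bar L^{-3}$. ∎

## IV. Special Case 2: Maximal Redundancy

Taking $\alpha=\infty$ in (3) and in Theorems 3 and 4 gives the worst-case counterpart.

**Corollary 3.** *The first sequence of codes in Corollary 1 also has $r_\infty=O(\bar L^{-2})$. For almost every source, no larger exponent is achievable. For almost every source with $m\ge3$, the least value of $\liminf\bar L^2r_\infty$ over sequences of codes with $\bar L\to\infty$ is $1/2$.*

## V. Concluding Remarks

We have determined the optimal redundancy exponents of VV codes for almost every memoryless source and shown that every memoryless source achieves them.

### A. Open Problems

For generic binary sources we obtain the exponents but not the constants. Lemma 4 needs the walk to equidistribute on the scale $1/\Delta$ in time $o(\Delta)$, which our argument gives only for $m\ge3$. We also do not claim a matching converse for every individual source. Dyadic sources, for example, have zero redundancy.

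### B. An Application

In Theorem 1, Kraft's inequality is an equality. Hence fair bits can be decoded into phrases, which then have law $Q=2^{-\ell_0}$. This gives an invertible variable-length simulator of the source, with a countable dictionary and mean phrase length $O(1/b)$. It satisfies
$$2^{-b}\le Q(w)/P(w)\le2^b$$
for every phrase $w$. Its relative entropy per phrase is $O(b^2)$ in both directions.

## Appendix A. Preliminaries for the Proofs

For $0<\alpha<\infty$, define
$$\psi_\alpha(t):=\frac{2^{(\alpha-1)t}-1}{\alpha-1}+2^{-t}-1,$$
where the first term is $t\ln2$ if $\alpha=1$.

**Lemma 1.** *The function $\psi_\alpha$ decreases on $(-\infty,0]$, increases on $[0,\infty)$, and satisfies*
$$\psi_\alpha(t)=\tfrac12\alpha(\ln2)^2t^2+O(|t|^3)\qquad(t\to0).$$
*For any code, $D_\alpha$ is an increasing function of*
$$\xi:=\mathbb E\psi_\alpha(Z)+1-K,$$
*and $D_\alpha\sim\xi/\ln2$ as $\xi\to0$. If $\alpha\ge1$, then $D_\alpha\le\xi/\ln2$.*

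*Proof.* We have $\psi_\alpha(0)=0$ and $\psi_\alpha'(t)=(\ln 2)\,2^{-t}(2^{\alpha t}-1)$. Since $K=\mathbb E2^{-Z}$,
$$D_\alpha=\frac{\log(1+(\alpha-1)\xi)}{\alpha-1}\quad(\alpha\ne1),\qquad D_1=\frac{\xi}{\ln2}.$$
All the claims follow. ∎

**Lemma 2 (Truncation).** *Let $\mathcal C$ be a cut with $|z|\le b<\frac12$ and $K(\mathcal C)\le1$, and let $\delta>0$. There is a code that agrees with $\mathcal C$ outside an event of probability at most $\delta$ and satisfies*
$$|Z|\le2,\qquad L(\mathcal C)-\delta\le\bar L\le L(\mathcal C),\qquad|K-K(\mathcal C)|\le\delta .$$
*If $\mathcal C$ is finite or $K(\mathcal C)<1$, we may also require $\max Z\le b$.*

*Proof.* A finite cut is already a code. Otherwise, keep the words of $\mathcal C$ of length at most $T$. Add the set $\mathcal R_T$ of words of length $T$ that have no prefix in $\mathcal C$. As $T\to\infty$, we have $P(\mathcal R_T)\to0$ and $\bar L\uparrow L(\mathcal C)$.

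Give $v\in\mathcal R_T$ the length $\lceil\imath(v)+b\rceil$. Its Kraft weight is at most $2^{-b}P(v)$, which is at most the total weight of the words it replaces. Thus $K\le1$.

If $K(\mathcal C)<1$, use the length $\lfloor\imath(v)\rfloor$ instead. The new errors are nonpositive, and $K\le K(\mathcal C)+2P(\mathcal R_T)\le1$ for large $T$. In both cases $K\to K(\mathcal C)$. ∎

**Lemma 3 (Early Returns).** *Suppose (1) holds with constants $c,\omega$, and let $R:=(c/2\epsilon)^{1/\omega}\ge1$. Every nonempty word $w$ with $\|\imath(w)\|\le\epsilon$ has length at least $R$. For $n\ge2$,*
$$\sum_{j=1}^n\mathbb P(\|S_j\|\le\epsilon)\le C\left(\frac n{R^m}+\frac{g_m(n)}R\right),$$
*where $g_2(n)=\sqrt n$, $g_m(n)=\log n$ for $m\ge3$, and $C$ depends only on $P$.*

*Proof.* Call a vector $k$ of letter counts *good* if $\|k\cdot a\|\le\epsilon$. By (1), distinct good vectors are at least $R$ apart. The zero vector is good, which proves the first claim.

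Use the linear coordinates $j=\sum_xk_x$ and $y=(k_x-jP(x))_{x\ne x_0}$, for a fixed letter $x_0$. The probability that $X^j$ has counts $k$ is at most
$$Cj^{-(m-1)/2}e^{-c'|y|^2/j}.\tag{4}$$
When every $k_x\ge jP(x)/2$, this follows from Stirling's formula and Pinsker's inequality. Otherwise the type $k/j$ has relative entropy bounded away from zero, and the usual exponential bound for a type class absorbs the prefactor.

Each box of side $R$ in the coordinates $(j,y)$ contains $O(1)$ good vectors. Consider a dyadic range $T\le j<2T$. It contributes only if $2T>R$, and then it meets $O(T/R)$ layers of boxes. Summing (4) over the boxes bounds its contribution by
$$C\,\frac TR\,T^{-(m-1)/2}\left(1+\frac{\sqrt T}R\right)^{m-1}\le C'\left(\frac{T^{(3-m)/2}}R+\frac T{R^m}\right).$$
Now sum over dyadic $T\le n$. ∎

**Lemma 4 (Stopping Distributions).** *Let $P$ be generic and $m\ge3$. As $\Delta\to\infty$, the following hold uniformly over intervals $J\subset[-2/\Delta,2/\Delta]$.*

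1. *Every stopping time $\tau\ge1$ with $\mathbb E\tau\le\Delta$ satisfies*
$$\mathbb P(z(X^\tau)\in J)\le|J|\,\mathbb E\tau+o(1).$$
2. *If $|J|\ge1/\Delta$, then $\mathbb E\tau_J\le(1+o(1))/|J|$.*

*Proof.* Let $n_0:=\lfloor\Delta^{0.9}\rfloor$. Lemma 3 with $\omega=m/0.95$ gives
$$\sigma:=\sum_{j=1}^{n_0}\mathbb P(\|S_j\|\le4/\Delta)\to0 .$$

Let $N$ be binomial with parameters $(n_0,\frac12)$, independent of the source. Put $\varphi(h):=\mathbb Ee^{2\pi ihS_1}$. The $h$-th Fourier coefficient of $S_N$ modulo one is $((1+\varphi(h))/2)^{n_0}$. We have
$$\left|\frac{1+\varphi(h)}2\right|^2\le1-\frac{1-\operatorname{Re}\varphi(h)}2\le1-4\min_xP(x)\max_x\|h\,\imath(x)\|^2 .$$
By (2) with $\theta=3/8>1/m$, these coefficients are at most $\exp(-c\Delta^{0.075})$ in modulus for $1\le h\le\Delta^{1.1}$.

The Erdős–Turán inequality [9] states that, for a probability measure $\mu$ on $\mathbb R/\mathbb Z$ and any integer $H\ge1$,
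$$\sup_{\text{arcs }I}\bigl|\mu(I)-|I|\bigr|\le C\left(\frac1H+\sum_{h=1}^H\frac{|\hat\mu(h)|}h\right).$$
Take $H=\lfloor\Delta^{1.1}\rfloor$. Since $z(X^n)\equiv-S_n$ modulo one, we obtain, for every $t\ge0$,
$$\bigl|\mathbb P(z(X^{t+N})\in J\mid X^t)-|J|\bigr|\le\delta,\qquad\delta=O(\Delta^{-1.1}).\tag{5}$$

For part 1, the event $\{\tau\le n_0,\ z(X^\tau)\in J\}$ has probability at most $\sigma$. If $\tau>n_0$, then $t=\tau-N$ lies in $[1,\tau]$. Therefore
$$\mathbb P(z(X^\tau)\in J)\le\sigma+\sum_{t\ge1}\mathbb P(\tau\ge t,\ z(X^{t+N})\in J)\le\sigma+(|J|+\delta)\mathbb E\tau .$$

For part 2, let $\tau:=\min(\tau_J,M)$ and
$$V:=\sum_{t=0}^{\tau-1}\mathbf 1\{z(X^{t+N})\in J\}.$$
By (5), $\mathbb EV\ge(|J|-\delta)\mathbb E\tau$.

The times counted by $V$ are distinct. Time zero is counted only if $N=0$, and all others lie in $[\tau_J,\tau_J+n_0]$. A further visit after $\tau_J$ requires the increment of $S$ to be within $|J|\le4/\Delta$ of an integer. The strong Markov property gives
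$$\mathbb EV\le2^{-n_0}+1+\sigma.$$
Let $M\to\infty$ and use $\delta=o(|J|)$. ∎

## Appendix B. Proof of Theorem 1

**Lemma 5.** *For $0<\epsilon<\frac12$, there is a mixture of two cuts with $|z|<\epsilon$ on both, $K=1$, and $L\le2/\epsilon$.*

*Proof.* On $(\mathbb R/\mathbb Z)\times\mathcal X^{\mathbb Z}$, consider the invertible map that sends $u$ to $u+\imath(x_1)$ and shifts the sequence $x$. It preserves the product of Lebesgue measure and $P^{\mathbb Z}$. Let $A:=[0,\epsilon)\times\mathcal X^{\mathbb Z}$.

We use two standard facts about invertible probability-preserving maps [5], [10]. The first-return map to $A$ preserves the measure restricted to $A$. The integral over $A$ of the return time is at most one. Neither fact requires ergodicity.

For a starting point $u\in[0,\epsilon)$, the return time is $\tau_J$ with $J=(u-\epsilon,u]$. For almost every $u$, it has finite mean and defines a cut $\mathcal C_u$, and
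$$\int_0^\epsilon L(\mathcal C_u)\,du\le1 .$$
If the return point is $u'\in[0,\epsilon)$, the error of the phrase is $u-u'$. Invariance of the first-return map gives
$$\int_0^\epsilon2^uK(\mathcal C_u)\,du=\int_0^\epsilon\mathbb E\,2^{u'}\,du=\int_0^\epsilon2^u\,du .$$

Now draw $u$ with density proportional to $2^u$ on $[0,\epsilon)$. This density is at most $2/\epsilon$. Hence the mean of $K(\mathcal C_u)$ is one, and the mean of $L(\mathcal C_u)$ is at most $2/\epsilon$.

The mean of an integrable random vector in $\mathbb R^2$ lies in the convex hull of its values. Thus a finite mixture has the same two means. Reduce it to two members as in Section I-E. ∎

Put $\lambda:=\sqrt p$ and $\epsilon_k:=b(1-\lambda)\lambda^k$. Then
$$\sum_{k\ge0}\epsilon_k=b,\qquad\sum_{k\ge0}\frac{2p^k}{\epsilon_k}=\frac\gamma b .$$

We construct increasing sets of words $\mathcal F_k$, words $w_k$ with $|w_k|\ge k$, and mixtures $\mathcal M_k$ of two cuts below $w_k$. They will satisfy the following conditions.

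- The set $\mathcal F_k\cup\{w_k\}$ is prefix-free and has probability one.
- Every word in $\mathcal M_k$ properly extends $w_k$.
- Every word in $\mathcal F_k$ or $\mathcal M_k$ has $|z|\le\sum_{j\le k}\epsilon_j$.
- With $K$ and $L$ defined on $\mathcal F_k$ by the same sums as for cuts,
$$K(\mathcal F_k)+K(\mathcal M_k)=1,\qquad L(\mathcal F_k)+L(\mathcal M_k)\le\sum_{j\le k}\frac{2p^j}{\epsilon_j}.$$

Start with $\mathcal F_0=\varnothing$, the empty word $w_0$, and the mixture of Lemma 5 for $\epsilon_0$.

Given stage $k$, apply fractional filling to $\mathcal M_k$. At every pivot where the choice is deterministic, or where the two options coincide, add the chosen words to $\mathcal F_k$. Call the result $\mathcal F_{k+1}$. If no pivot remains, this is the required cut.

Otherwise exactly one pivot $w_{k+1}$ remains, and it properly extends $w_k$. One of its options is $\{w_{k+1}\}$, and the other consists of proper extensions. Replace the first option by the mixture of Lemma 5 for $\epsilon_{k+1}$, with $w_{k+1}$ prefixed to every word.

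The errors add, because their absolute values sum to at most $b<\frac12$. The rounded lengths therefore add as well. Since the inserted mixture has Kraft sum one, the total Kraft sum is unchanged. The total $L$ increases by at most
$$2P(w_{k+1})/\epsilon_{k+1}\le2p^{k+1}/\epsilon_{k+1}.$$
Reduce the resulting mixture of three cuts below $w_{k+1}$ to a mixture $\mathcal M_{k+1}$ of two. All the conditions hold at stage $k+1$.

If the process never ends, let $\mathcal C:=\bigcup_k\mathcal F_k$. This set is prefix-free. It has probability one because $P(w_k)\le p^k\to0$. Its Kraft sum is one because $K(\mathcal M_k)\le2P(w_k)\to0$. Finally, $|z|\le b$ on $\mathcal C$, and $L(\mathcal C)\le\gamma/b$ by monotone convergence.

No step used finiteness of the alphabet. ∎

## Appendix C. Proof of Theorem 2

Suppose first that every $\imath(x)$ is rational, with common denominator $q$. The numbers $1,2^{1/q},\dots,2^{(q-1)/q}$ are linearly independent over $\mathbb Q$. The identity $\sum_x2^{-\imath(x)}=1$, whose terms are positive, then forces every $\imath(x)$ to be an integer. Coding single letters gives $Z=0$.

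We may thus assume that some $\imath(x_0)$ is irrational. Apply Theorem 1 with $b:=2\gamma/\Delta<\frac14$. This gives a cut $\mathcal C$ with $L(\mathcal C)\le\Delta/2$.

If $\mathcal C$ is infinite, we first create slack in Kraft's inequality. Multiples of $\imath(x_0)$ are dense modulo one. By compactness, there is $n_1$ such that appending at most $n_1$ copies of $x_0$ to any word can bring its error into $(b,2b)$. Consequently, from any word, the expected time until the error enters $(b,2b)$ is at most some finite $M$.

Choose $w\in\mathcal C$ so long that $P(w)\le\min(\Delta^{-2},1/M)$. Replace $w$ by its first extensions with error in $(b,2b)$. Their Kraft sum is strictly less than $2^{-b}P(w)\le2^{-\ell_0(w)}$. The modified cut satisfies
$$|z|\le2b,\qquad1-2\Delta^{-2}\le K<1,\qquad L\le\Delta/2+1\le\Delta .$$

Whether $\mathcal C$ was finite or infinite, Lemma 2 with $\delta=\Delta^{-2}$ now yields a code with $\bar L\le\Delta$ and $D_\infty\le4\gamma/\Delta$. Moreover,
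$$\mathbb EZ^2=O(\Delta^{-2}),\qquad1-K=O(\Delta^{-2}),\qquad|Z|\le2.$$
Lemma 1 gives $D_\alpha=O(\Delta^{-2})$ for $1\le\alpha<\infty$. For $\alpha<1$, use $D_\alpha\le D_1$. ∎

## Appendix D. Proof of Theorem 3

*Converse:* Fix $\eta>0$, and put $\epsilon:=\Delta^{-1-\eta}$. Apply Lemma 3 with $\omega=m(1+\eta/2)$ and $n=\lceil4\Delta\rceil$. Then $R^m/\Delta\to\infty$, so
$$\mathbb P(\|S_j\|\le\epsilon\text{ for some }1\le j\le n)\to0 .$$

For any code with $\bar L\le\Delta$, Markov's inequality gives $\mathbb P(|W|\le n)\ge\frac34$. Since codeword lengths are integers, $|Z|\ge\|\imath(W)\|$. Hence, for all large $\Delta$ and all such codes,
$$\mathbb P(|Z|>\epsilon)\ge\tfrac12 .$$

For finite $\alpha$, Lemma 1 gives
$$D_\alpha\ge c_\alpha\Delta^{-2-2\eta}.\tag{6}$$
Kraft's and Jensen's inequalities give $\mathbb EZ\ge0$, and therefore
$$D_\infty\ge\mathbb E\max(Z,0)\ge\tfrac12\mathbb E|Z|\ge\tfrac14\Delta^{-1-\eta}.$$
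Divide by $\bar L\le\Delta$ and let $\eta\downarrow0$.

*Achievability:* The code of Theorem 2 has $D_1\le C_1\Delta^{-2}$. Apply (6) to this code with delay bound $\max(\bar L,\Delta_0)$, where $\Delta_0$ is a sufficiently large constant. For large $\Delta$, this forces $\bar L\ge c\Delta^{1/(1+\eta)}$. Divide the bounds of Theorem 2 by $\bar L$ and let $\eta\downarrow0$. ∎

## Appendix E. Proof of Theorem 4

*Converse:* Take any code with $\bar L\le\Delta$, and put $Y:=\Delta Z$. If $|Z|<\frac12$, then $Z=z(W)$. Lemma 4 therefore gives
$$\mathbb P(Y\in I)\le|I|+o(1)\tag{7}$$
uniformly over codes and intervals $I\subset[-2,2]$. It follows that
$$\mathbb E\min(Y^2,\tfrac14)=\int_0^{1/2}2t\,\mathbb P(|Y|>t)\,dt\ge\int_0^{1/2}2t(1-2t)\,dt-o(1)=\frac1{12}-o(1).$$
By the monotonicity and expansion in Lemma 1,
$$D_\alpha\ge(1-o(1))\frac{\alpha\ln2}{24\Delta^2}.$$

For $\alpha=\infty$, let $\mu:=\max Y$, so that $\mu\ge\mathbb EY\ge0$. If $\mu\le1$, then (7) gives
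$$\mu\ge\mathbb E(\mu-Y)\ge\int_0^1\mathbb P(Y<\mu-t)\,dt\ge\int_0^1(1-t)\,dt-o(1)=\frac12-o(1).$$
Thus $D_\infty\ge(1-o(1))/(2\Delta)$ in every case. Dividing by $\bar L\le\Delta$ proves both converses.

*Achievability:* Fix $0<\eta<\frac14$, and put
$$s:=\frac{1+\eta}{2\Delta},\qquad b:=(1+\eta)s,$$
$$J_0:=[-s,s],\qquad J_+:=[-s,b],\qquad J_-:=[-b,s].$$
By Lemma 4, for large $\Delta$,
$$\mathbb E\tau_{J_\pm}\le\mathbb E\tau_{J_0}\le\Delta.$$

The two parts of Lemma 4 show that the error of $\mathcal C_{J_\pm}$ lies in a subinterval $I\subset J_\pm$ with probability at most $|I|/|J_\pm|+o(1)$. Applying this also to the two complementary subintervals gives equality up to $o(1)$. The mean error is therefore $\pm(b-s)/2+o(1/\Delta)$. Since
$$K=\mathbb E2^{-z}=1-(\ln2)\mathbb Ez+O(\Delta^{-2}),$$
we have $K(\mathcal C_{J_+})<1<K(\mathcal C_{J_-})$ for large $\Delta$.

Apply greedy filling to these two cuts. Every pivot has $|z|\le b$, so by Lemma 3 its length is at least $c\Delta^{1/(m+1)}$. The resulting cut $\mathcal C$ satisfies
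$$|z|\le b,\qquad0<1-K(\mathcal C)\le2p^{\,c\Delta^{1/(m+1)}}=o(\Delta^{-2}).$$
It stops no later than $\tau_{J_0}$, so $L:=L(\mathcal C)\le\Delta$.

Apply part 1 of Lemma 4 to $\mathcal C$, first with $[-b,b]$ and then with the pieces of a fine partition of that interval. This gives
$$L\ge\frac{1-o(1)}{2b},\qquad\mathbb Ez^2\le L\int_{-b}^bt^2\,dt+o(\Delta^{-2})=\frac23Lb^3+o(\Delta^{-2}).$$

Truncate by Lemma 2 with $\delta=\Delta^{-3}$, keeping $\max Z\le b$. By Lemma 1, the resulting code has $\bar L\le\Delta$ and
$$r_\alpha\le(1+o(1))\frac{\alpha\ln2}3\,b^3=(1+o(1))(1+\eta)^6\frac{\alpha\ln2}{24\Delta^3},$$
$$r_\infty\le(1+o(1))\,2b^2=(1+o(1))\frac{(1+\eta)^4}{2\Delta^2}.$$
Let $\eta\downarrow0$. ∎
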